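\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Oo}{{\mathscr O}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\dd}{{\mathsf d}}
\newcommand{\difd}{{\rm d}}

\title[Bulk-defect correspondence by integration by parts]{The adiabatic bulk-defect correspondence for lattice models by integration by parts}
\author{Claude}
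\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Polo Ojito, Prodan and Stoiber turns phase-space functions into lattice Hamiltonians with prescribed gaps and symmetries, and expresses the Chern numbers of their defect states through the symbol. Its proof rests on the Connes-Thom isomorphism and on two duality theorems in cyclic cohomology. We give an elementary proof of the whole theorem. On a flat cell, each momentum derivative transverse to the defect is a commutator with a position coordinate. One integration by parts against that coordinate lowers the degree of a Chern number by two, exactly and at every value of the adiabatic parameter. Even and odd Chern numbers are covered by the same calculation, and no K-group has to be computed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $Y$ be a locally compact Hausdorff space on which $\ZM^d$ acts by $(q,y)\mapsto q\triangleright y$. Fix a matrix size $N$ and put $\Aa(Y)=M_N(C_0(Y)\rtimes\ZM^d)$. This $C^*$-algebra is the completion of the finite series
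$$a\;=\;\sum_{q\in\ZM^d}a_qu^q,\qquad a_q\in C_0(Y,M_N(\CM)),$$
with the rule $(u^qfu^{-q})(y)=f((-q)\triangleright y)$. Two textbook facts will be used (cf.\ \cite[Ch.~VIII]{Dav}).
\begin{enumerate}
\item[(F1)] Every $a\in\Aa(Y)$ has Fourier coefficients $a_q$, with $\|a_q\|_\infty\le\|a\|$. It is the norm limit, as $R\to\infty$, of its Fej\'er means $\sum_q\prod_{l}(1-|q_l|/R)_+\,a_qu^q$.
\item[(F2)] Composing the coefficients with a proper equivariant map $Y'\to Y$ defines a $*$-homomorphism $\Aa(Y)\to\Aa(Y')$. For a closed invariant subset $Y'\subset Y$ it is onto, and is written $a\mapsto a|_{Y'}$.
\end{enumerate}
In \cite{OPS}, materials with defects are modeled over the following spaces.

\begin{definition}\label{def:flat}
A configuration space is a compact Hausdorff space $\Omega$ with continuous actions of $\RM^d$ and $\RM_+$ related by $s\cdot(x\triangleright\omega)=(sx)\triangleright(s\cdot\omega)$. Suppose it is also a CW-complex, with skeleta $\Omega_n$. It is flat and rational at level $n$ if $\Omega_{n-1}$ is invariant under both actions and $\Omega_n\setminus\Omega_{n-1}\simeq\bigsqcup_j\RM^n_j$, where on each cell
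$$x\triangleright y\;=\;y+\Lambda x,\qquad s\cdot y\;=\;sy.$$
Here $\Lambda$ is an $n\times d$ matrix of rank $n$, depending on $j$, whose kernel is spanned by vectors of $\ZM^d$.
\end{definition}

The rows of $\Lambda$ are denoted by $\lambda_1,\dots,\lambda_n$. Rescaling the coordinates of the cell makes them unit vectors.

Set $T=[0,1]$ and let $q\in\ZM^d$ act on $T\times\Omega$ by $(t,\omega)\mapsto(t,(tq)\triangleright\omega)$. The elements of $\Aa(T\times\Omega)$ are the continuous sections of the field of $C^*$-algebras used in \cite{OPS}, a construction that goes back to \cite{ENN93}. We write $a^{(t)}$ for the restriction of $a$ to $\{t\}\times\Omega$. Then $a^{(1)}\in\Aa(\Omega)$ describes a family of lattice operators, while $a^{(0)}$ becomes a matrix function on $\Omega\times\TM^d$ upon setting $u^q=e^{-2\pi\imath q\cdot k}$, $k\in\TM^d=\RM^d/\ZM^d$. An \emph{adiabatic quantization} of a self-adjoint symbol $H\in C(\Omega\times\TM^d,M_N(\CM))$ is a self-adjoint section $(H^{(t)})_{t\in T}$ with $H^{(0)}=H$.

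An action of a finite group $G$ is called \emph{linear} if $G$ acts on $\RM^d$ by linear maps preserving $\ZM^d$, and on $\Omega$ by homeomorphisms that preserve $\Omega_{n-1}$, commute with scaling and satisfy $\varrho(x\triangleright\omega)=(\varrho x)\triangleright(\varrho\omega)$ for $\varrho\in G$. It then acts on sections and on each fiber by $\beta_\varrho(fu^q)=(f\circ\varrho^{-1})u^{\varrho q}$.

\begin{definition}\label{def:theta}
Let $h$ be a self-adjoint element of one of the fibers. Assume that $h|_{\Omega_{n-1}}$ has the gap $\Delta$, meaning that its spectrum misses the compact interval $\Delta$, a neighborhood of $0$. Fix an odd $f\in C(\RM)$ equal to $-1$ below $\Delta$ and to $1$ above $\Delta$.
\begin{enumerate}
\item[(i)] The boundary class $\Theta_1(h)$ is the $K_1$-class of the unitary $w=e^{\imath\pi f(h)}$. We put $w_\infty=-1$.
\item[(ii)] If $h$ is chiral, that is, anticommutes with $J={\rm diag}(1_{N/2},-1_{N/2})$, then $w=Je^{\imath\pi f(h)}$ is a self-adjoint unitary. We put $w_\infty=-J$ and $\Theta_0(h)=[\frac12(1+w)]_0-[\frac12(1+w_\infty)]_0$.
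\end{enumerate}
\end{definition}

In both cases $w=w_\infty$ over $\Omega_{n-1}$, so these classes belong to the ideal over $\Omega\setminus\Omega_{n-1}$. They can be restricted to a cell $\RM^n_j$, or to an orbit $\Oo(\omega)=\ZM^d\triangleright\omega$ that is closed in $\Omega\setminus\Omega_{n-1}$. The latter restriction is denoted by $\pi_\omega$ and singles out one operator on $\ell^2(\ZM^d)\otimes\CM^N$.

A trace $\Tt$ and commuting derivations $\delta_1,\dots,\delta_m$ with $\Tt\circ\delta_l=0$ define the Chern cocycle
\begin{equation}\label{eq:cocycle}
\Ch(a_0,\dots,a_m)\;=\;\sum_{\rho\in S_m}(-1)^\rho\,\Tt\big(a_0\,\delta_{\rho(1)}a_1\cdots\delta_{\rho(m)}a_m\big).
\end{equation}
Let a K-theory class be represented as above by a smooth unitary $g$ with constant part $g_\infty$, where $g=g^{-1}$ if $m$ is even. Its pairing with the cocycle is
\begin{equation}\label{eq:pairing}
\langle[g],\Ch\rangle\;=\;\begin{cases}c_m\,\Ch(g^{-1},g,g^{-1},\dots)&m\ge1,\\ c_0\,\Tt(g-g_\infty)&m=0,\end{cases}
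\end{equation}
with the constants
\begin{equation}\label{eq:constants}
c_0=\tfrac12,\qquad c_1=\tfrac1{2\pi\imath},\qquad c_m=-4\pi\imath\,(m+2)\,c_{m+2}.
\end{equation}
Appendix~\ref{app} specifies the smooth elements and checks that this is the normalization of \cite{OPS}.

Two such cocycles are to be compared. For $v\in\RM^d$ let $\nabla_v(a_qu^q)=-2\pi\imath(v\cdot q)a_qu^q$, which on symbols is the derivative $v\cdot\partial_k$. The defect cocycle $\Ch^\omega_{v_1,\dots,v_m}$ on $\Aa(\Oo(\omega))$ is formed from $\nabla_{v_1},\dots,\nabla_{v_m}$ and the trace $\Tt_\omega(a)=\sum_{z\in\Oo(\omega)}\tr\,a_0(z)$. The phase-space cocycle $\Ch_{v_1,\dots,v_m,\lambda_1,\dots,\lambda_n}\#\Ch_{\RM^n_j}$ is formed from the integral of the matrix trace over $\RM^n_j\times\TM^d$ and the list
\begin{equation}\label{eq:list}
\nabla_{v_1},\dots,\nabla_{v_m},\;\nabla_{\lambda_1},\dots,\nabla_{\lambda_n},\;\partial_n,\dots,\partial_1,\qquad\partial_l=\partial/\partial y_l .
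\end{equation}
Thus the cell is oriented by $\difd y_n\wedge\dots\wedge\difd y_1$. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.10]{OPS}}]\label{th:main}
Let $\Omega$ be flat and rational at level $n$, and let $H\in C(\Omega\times\TM^d,M_N(\CM))$ be self-adjoint with a gap $\Delta$ over $\Omega_{n-1}$. Then $H$ has an adiabatic quantization $(H^{(t)})_{t\in T}$ for which the following hold.
\begin{enumerate}
\item[(i)] $H^{(t)}|_{\Omega_{n-1}}$ has the gap $\Delta$ for every $t$, in particular for $t=1$.
\item[(ii)] Given a linear action of a finite group $G$, the quantization can be chosen so that each relation $\beta_\varrho(H)=\pm UHU^*$ with $\varrho\in G$ and $U\in U(N)$ is inherited by all $H^{(t)}$. This includes chiral symmetry.
\item[(iii)] For $\omega\in\RM^n_j$, the orbit $\Oo(\omega)$ is closed and discrete in $\Omega_n\setminus\Omega_{n-1}$. Its isotropy group $\Gamma_\omega$ has rank $d-n$, and $\Gamma_\omega^\perp$ is spanned by the unit vectors $\lambda_1,\dots,\lambda_n$. In other words, $\Oo(\omega)\simeq\ZM^d/\Gamma_\omega$ is a defect of codimension $n$.
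\item[(iv)] Let $i=1$, or let $i=0$ and $H$ be chiral. For all $\omega\in\RM^n_j$, all $m\equiv i$ {\rm mod} $2$ and all $v_1,\dots,v_m\in\RM^d$,
\begin{equation}\label{eq:main}
\big\langle\pi_\omega(\Theta_i(H^{(1)})),\Ch^\omega_{v_1,\dots,v_m}\big\rangle\;=\;
\frac{\big\langle\Theta_i(H)|_{\RM^n_j},\Ch_{v_1,\dots,v_m,\lambda_1,\dots,\lambda_n}\#\Ch_{\RM^n_j}\big\rangle}{\Vol(\RM^n_j/\ZM^d)},
\end{equation}
where the denominator is the Lebesgue measure of a fundamental domain.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sign}{\rm
The statement in \cite{OPS} does not spell out how the cell is oriented relative to the order of the $\lambda_l$. If one keeps that order and uses $\difd y_1\wedge\dots\wedge\difd y_n$, as in Section~5 of \cite{OPS}, then the right side of \eqref{eq:main} must be multiplied by $(-1)^{n(n-1)/2}$. Example~\ref{ex:sign} confirms the sign independently.}
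\end{remark}

The substance of the theorem is (iv). In \cite{OPS} the algebra of a cell is rewritten as a crossed product $C(\TM^d)\rtimes\RM^n$. The Connes-Thom isomorphism \cite{Co81} is applied to each fiber and to the whole field, and the Chern numbers are carried through it by iterating two duality theorems from \cite{SSt}. We know of no other proof in the literature.

Here those steps are replaced by one calculation. The coordinate function $X_l$ of the cell satisfies
$$t\,\nabla_{\lambda_l}\;=\;-2\pi\imath\,[X_l,\,\cdot\,],\qquad\partial_lX_l\;=\;1.$$
If a Chern number contains both $\nabla_{\lambda_l}$ and $\partial_l$, the first relation and cyclicity of the trace turn it into the trace of $X_l$ times an exact form. By the second, an integration by parts then removes both derivations. After $n$ such steps the phase-space cocycle has become the defect cocycle averaged over orbits. From K-theory we use only that \eqref{eq:pairing} depends on nothing but the class of $g$, which is already needed to state the theorem. In particular, Bott periodicity, the K\"unneth formula and index theorems play no role.

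Section~\ref{sec:quant} proves (i) and (ii). Section~\ref{sec:cell} proves (iii) and provides smooth representatives. The calculation just described is in Section~\ref{sec:parts}, and (iv) follows in Section~\ref{sec:orbit}. Two elementary ideas are kept from \cite{OPS} and proved again here: symmetrizing and rescaling a section, and averaging over a fundamental domain.

The description of defect modes by phase-space Chern numbers originates with Teo and Kane \cite{TK}. The closest antecedent of our argument is the work of Elliott, Natsume and Nest \cite{ENN96} on pseudodifferential operators on $\RM^n$. The plan of trading a trace for a cocycle of higher degree that survives the classical limit is theirs. Our contribution is to make this trade by a direct identity, valid for lattice models and for Chern numbers of every degree. Writing Chern cocycles with Grassmann variables is due to Connes \cite{Co80}. Other relations between Chern numbers of degrees $m$ and $m+2$, which describe their dependence on a deformation parameter, are known from noncommutative tori \cite{Ell,Yas} and as generalized St\v{r}eda formulas \cite[Sec.~5.6]{PS}. Related symbol formulas have been obtained for continuum models by semiclassical calculus \cite{Bal,QB}, and for lattice approximations of closed affine manifolds from the algebraic index theorem \cite{Yam}. None of these results is used below.

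\section{Gapped and symmetric quantizations}\label{sec:quant}

A quantization is obtained by lifting the symbol, averaging the lift and slowing down its modulation.

\begin{proposition}\label{prop:quant}
There is an adiabatic quantization satisfying {\rm(i)} and {\rm(ii)} of Theorem~\ref{th:main}.
\end{proposition}

\begin{proof}
By (F2) there is $h\in\Aa(T\times\Omega)$ with $h^{(0)}=H$, and after taking the real part $h=h^*$. The compact group $G\times U(N)\times\{\pm1\}$ acts by $a\mapsto\pm U\beta_\varrho(a)U^*$. Averaging $h$ over the stabilizer of $H$ leaves $h^{(0)}$ unchanged and gives $h$ all the symmetries of $H$.

Choose $\chi\in C(\RM)$ equal to $1$ on $\Delta$ and to $0$ on the spectrum of $H|_{\Omega_{n-1}}$. Then $b=\chi(h|_{T\times\Omega_{n-1}})$ satisfies $b^{(0)}=0$. Take a Fej\'er mean $b'$ with $\|b-b'\|<\frac12$. Its finitely many coefficients vanish at $t=0$, so by compactness there is $t_0\in(0,1]$ with $\|b'^{(t)}\|<\frac12$ for $t\le t_0$. For these $t$ we get $\|b^{(t)}\|<1$, and hence $h^{(t)}|_{\Omega_{n-1}}$ has no spectrum in $\Delta$.

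Now consider the self-map of $T\times\Omega$ given by
$$\phi(t,\omega)\;=\;(s_tt,\;s_t\cdot\omega),\qquad s_t=\frac{t_0}{t_0+t}.$$
It is $\ZM^d$-equivariant because $s_t\cdot((tq)\triangleright\omega)=(s_ttq)\triangleright(s_t\cdot\omega)$. It commutes with $G$ and is the identity at $t=0$. The pull-back $(H^{(t)})_{t\in T}$ of $h$ along $\phi$ is therefore a quantization of $H$ satisfying (ii). Finally, $H^{(t)}|_{\Omega_{n-1}}$ is the image of $h^{(s_tt)}|_{\Omega_{n-1}}$ under a unital $*$-homomorphism, and $s_tt\le t_0$. This gives (i).
\end{proof}

\section{Calculus on a flat cell}\label{sec:cell}

From now on we fix a cell $\RM^n=\RM^n_j$ and set $L=\Lambda\ZM^d$.

\begin{lemma}\label{lem:lattice}
The group $L$ is a lattice in $\RM^n$, and {\rm(iii)} of Theorem~\ref{th:main} holds.
\end{lemma}

\begin{proof}
By rationality, $\Gamma_\omega=\ZM^d\cap\ker\Lambda$ spans $\ker\Lambda$. So it has rank $d-n$, and its orthogonal complement is the row space of $\Lambda$. The group $L\simeq\ZM^d/\Gamma_\omega$ is torsion-free of rank $n$, hence has $n$ generators. They span $\RM^n$ because $\Lambda$ is onto. Thus $L$ is a lattice, and $\Oo(\omega)=\omega+L$ is closed and discrete in the cell. The cell in turn is closed in $\Omega_n\setminus\Omega_{n-1}$.
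\end{proof}

The product in $\Aa(T\times\RM^n)$ reads
\begin{equation}\label{eq:product}
(ab)_q(t,y)\;=\;\sum_{p\in\ZM^d}a_p(t,y)\,b_{q-p}(t,y-t\Lambda p).
\end{equation}
Let $\Ss\subset\Aa(T\times\RM^n)$ consist of the series whose coefficients vanish outside a compact set independent of $q$, have $y$-derivatives of all orders that are continuous in $(t,y)$, and satisfy
\begin{equation}\label{eq:seminorms}
\sum_q(1+|q|)^\kappa\,\|\partial^\nu a_q\|_\infty\;<\;\infty\qquad\text{for all }\kappa\ge0\text{ and all multi-indices }\nu.
\end{equation}
The finite series in $\Ss$ form a dense $*$-subalgebra of $\Aa(T\times\RM^n)$. Let $X_l$ be the series whose only coefficient is the function $y_l$, placed at $q=0$, and put $\Ss^+=\Ss+M_N(\CM)[X_1,\dots,X_n]$. Formula \eqref{eq:product} makes $\Ss^+$ an algebra in which $\Ss$ is an ideal. The $\nabla_v$ and $\partial_l$ are commuting derivations of $\Ss^+$ that preserve $\Ss$. Moreover $[X_l,a]_q=t(\lambda_l\cdot q)a_q$, so that
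\begin{equation}\label{eq:position}
t\,\nabla_{\lambda_l}a=-2\pi\imath\,[X_l,a],\qquad\partial_lX_l=1,\qquad\nabla_vX_l=\partial_{l'}X_l=0\quad(l'\neq l).
\end{equation}
Define a $C(T)$-linear map
$$\tau\colon\Ss\to C(T),\qquad\tau(a)(t)\;=\;\int_{\RM^n}\tr\,a_0(t,y)\,\difd y.$$
Its values are continuous on all of $T$, including $t=0$, since $a_0$ is continuous and compactly supported. For $a\in\Ss$ and $b\in\Ss^+$,
\begin{equation}\label{eq:trace}
\tau(ab)=\tau(ba),\qquad\tau(\nabla_va)=\tau(\partial_la)=0.
\end{equation}
The first identity results from the substitution $y\mapsto y+t\Lambda p$ in the $p$-th term of \eqref{eq:product}. The others hold because $(\nabla_va)_0=0$ and $a_0$ has compact support.

We call a unitary $g$ \emph{smooth} if $g-g_\infty$ and $g^*-g_\infty^*$ lie in $\Ss$ for some $g_\infty\in U(N)$.

\begin{lemma}\label{lem:smooth}
Let $w_\infty\in U(N)$. Every unitary $w\in w_\infty+\Aa(T\times\RM^n)$ is homotopic, through unitaries of this form, to a smooth one. If $w$ is self-adjoint, the homotopy can be taken self-adjoint.
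\end{lemma}

\begin{proof}
Pick a finite series $a\in w_\infty+\Ss$ with $\|a-w\|<\frac13$, self-adjoint if $w$ is. The segment from $w$ to $a$ consists of invertibles. Their unitary polar parts form a homotopy of the required kind from $w$ to $g=ab$, where
$$b\;=\;(a^*a)^{-1/2}\;=\;1+\sum_{k\ge1}\binom{2k}{k}4^{-k}\,r^k,\qquad r=1-a^*a.$$
Here $r$ is a finite series in $\Ss$ with $\|r\|<\frac79$. By \eqref{eq:product}, the coefficients of $r^k$ vanish wherever all those of $r$ do, and $(r^k)_q=0$ for $|q|>Rk$ with $R$ fixed. By (F1) and the Leibniz rule,
$$\|\partial^\nu(r^k)_q\|_\infty\;\le\;\|\partial^\nu(r^k)\|\;\le\;C_\nu\,k^{|\nu|}\,(7/9)^k.$$
Hence the series for $b-1$ converges in each seminorm \eqref{eq:seminorms}, and $b\in1+\Ss$. Since $g=ab$ and $g^*=ba^*$, the unitary $g$ is smooth.
\end{proof}

\section{Position operators at work}\label{sec:parts}

Let $\delta=(\delta_1,\dots,\delta_m)$ be a list of derivations taken from the $\nabla_v$ and the $\partial_l$. Let $g$ be a smooth unitary, with $g=g^{-1}$ if $m$ is even. Inserting $\tau$ and $\delta$ into \eqref{eq:cocycle} and \eqref{eq:pairing} gives a function
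$$W_\delta\;=\;c_m\sum_{\rho\in S_m}(-1)^\rho\,\tau\big(g^{-1}\,\delta_{\rho(1)}g\;\delta_{\rho(2)}g^{-1}\,\delta_{\rho(3)}g\cdots\big)\;\in\;C(T).$$
For $m=0$, here and in the next proof, $\tau(g)$ stands for $\tau(g-g_\infty)$. The following identity is the heart of the paper.

\begin{proposition}\label{prop:parts}
If $\partial_l$ does not occur in $\delta$, then for all $t\in T$
$$t\,W_{\delta,\nabla_{\lambda_l},\partial_l}(t)\;=\;W_\delta(t).$$
\end{proposition}

\begin{proof}
Write $X=X_l$. We work in the tensor product of $\Ss^+$ with the exterior algebra on generators $\theta_1,\dots,\theta_m,\xi,\zeta$, and call its elements forms. Extend $\tau$ coefficientwise to forms with coefficients in $\Ss$. By \eqref{eq:trace} it is a graded trace. Put
$$\dd\;=\;\theta_1\delta_1+\dots+\theta_m\delta_m+\zeta\,\partial_l,\qquad\tilde\dd\;=\;\dd+\xi\,t\nabla_{\lambda_l}.$$
Both are graded derivations. We have $\dd^2=0$ and $\tau\circ\dd=0$, and \eqref{eq:position} gives $\dd X=\zeta$. For a form $\mu$ with coefficients in $\Ss$, applying $\tau$ to $\dd(X\mu)$ yields the rule for integration by parts,
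\begin{equation}\label{eq:ibp}
\tau(X\,\dd\mu)\;=\;-\zeta\,\tau(\mu).
\end{equation}

Set $\eta=g^{-1}\dd g$ and $\tilde\eta=g^{-1}\tilde\dd g$. Both have coefficients in $\Ss$, and by \eqref{eq:position}
$$\tilde\eta\;=\;\eta-2\pi\imath\,\xi B,\qquad B=g^{-1}Xg-X.$$
Let $\gamma=1$ for odd $m$ and $\gamma=g$ for even $m$, and put $\sigma=\eta^m\gamma$. Then
\begin{equation}\label{eq:rules}
\dd g=g\eta,\qquad\dd g^{-1}=-\eta g^{-1},\qquad\dd\eta=-\eta^2,\qquad\gamma\eta=(-1)^{m+1}\eta\gamma,
\end{equation}
where for even $m$ the last relation follows from the first two and $g=g^{-1}$. The first two relations also hold for $\tilde\dd$ and $\tilde\eta$. They show that the alternating product $g^{-1}\dd g\,\dd g^{-1}\cdots$ with $m$ differentials equals $\epsilon\sigma$, where $\epsilon=(-1)^{\lfloor m/2\rfloor}$. With $\theta=\theta_1\cdots\theta_m$, the two functions to be compared are thus given by
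\begin{equation}\label{eq:twoforms}
W_\delta\;\theta\;=\;\epsilon\,c_m\,\tau(\sigma),\qquad
t\,W_{\delta,\nabla_{\lambda_l},\partial_l}\;\theta\xi\zeta\;=\;-\epsilon\,c_{m+2}\,\tau(\tilde\eta^{\,m+2}\gamma).
\end{equation}

Expand $\tilde\eta^{\,m+2}$. We have $\xi^2=0$, and $\eta^{m+2}=0$ because $\eta$ involves only $m+1$ generators. This leaves the $m+2$ terms with exactly one factor $\xi B$, and they contribute equally. Indeed, moving a leading $\eta$ around the trace costs the sign $(-1)^{m+1}$, and moving it past $\gamma$ costs the same sign again. Therefore
\begin{equation}\label{eq:expand}
\tau(\tilde\eta^{\,m+2}\gamma)\;=\;-2\pi\imath\,(m+2)\,\xi\,\tau(B\eta\sigma).
\end{equation}

By \eqref{eq:rules}, $\dd(\eta^m)$ equals $-\eta^{m+1}$ for odd $m$ and $0$ for even $m$. In both cases \eqref{eq:rules} then gives
$$\dd\sigma=-\eta\sigma,\qquad\dd(g\sigma g^{-1})=(-1)^{m+1}g\sigma\eta g^{-1}=g\eta\sigma g^{-1}.$$
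Using cyclicity and then \eqref{eq:ibp}, we obtain
$$\tau(B\eta\sigma)\;=\;\tau\big(X(g\eta\sigma g^{-1}-\eta\sigma)\big)\;=\;\tau\big(X\,\dd(g\sigma g^{-1}+\sigma)\big)\;=\;-2\zeta\,\tau(\sigma).$$
For $m=0$ the form being differentiated is $2g$, and \eqref{eq:ibp} is applied to $\mu=2(g-g_\infty)$.

Hence \eqref{eq:expand} equals $4\pi\imath(m+2)\,\xi\zeta\,\tau(\sigma)$. Since $\xi\zeta$ is central and $-4\pi\imath(m+2)c_{m+2}=c_m$, the claim follows from \eqref{eq:twoforms}.
\end{proof}

\section{Chern numbers on a single orbit}\label{sec:orbit}

It remains to recognize $W_{\nabla_{v_1},\dots,\nabla_{v_m}}$ as a defect invariant. Let $\ZM^d$ act on $L$ by $z\mapsto z+\Lambda q$. For $t\in(0,1]$ and $y\in\RM^n$, the map $z\mapsto(t,y+tz)$ from $L$ to $T\times\RM^n$ is proper and equivariant. By (F2) it induces a $*$-homomorphism
$$\pi_{t,y}\colon\Aa(T\times\RM^n)\to\Aa(L),$$
which commutes with every $\nabla_v$. We extend it by the identity on constant matrices. Identify $\Oo(\omega)=\omega+L$ with $L$. Then $\pi_{1,\omega}(a)=\pi_\omega(a^{(1)})$, and $\Tt_\omega$ and $\Ch^\omega$ become a trace $\Tt_L$ and a cocycle $\Ch^L$ that do not involve $\omega$. Let $P$ be a fundamental parallelepiped of $L$, so that $\Vol(P)=\Vol(\RM^n_j/\ZM^d)$.

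\begin{proposition}\label{prop:orbit}
With $g$ as in Section~\ref{sec:parts}, one has for all $t\in(0,1]$ and $\omega\in\RM^n$
$$W_{\nabla_{v_1},\dots,\nabla_{v_m}}(t)\;=\;t^n\,\Vol(P)\,\big\langle[\pi_\omega(g^{(1)})],\Ch^\omega_{v_1,\dots,v_m}\big\rangle.$$
\end{proposition}

\begin{proof}
The map $(t,y)\mapsto\pi_{t,y}(a)$ is norm continuous on $(0,1]\times\RM^n$. For a finite series in $\Ss$ this holds because, locally in $(t,y)$, only finitely many values $a_q(t,y+tz)$ are involved. The general case follows by density. So the unitaries $\pi_{t,y}(g)$ are mutually homotopic, through self-adjoint ones if $g$ is self-adjoint, and all represent the class $[\pi_\omega(g^{(1)})]$. They are smooth in the sense of Appendix~\ref{app}, so each of them can be used in \eqref{eq:pairing}.

The sets $tP+tz$ with $z\in L$ tile $\RM^n$. Hence for $a\in\Ss$
$$\tau(a)(t)\;=\;\int_{tP}\sum_{z\in L}\tr\,a_0(t,y+tz)\,\difd y\;=\;\int_{tP}\Tt_L(\pi_{t,y}(a))\,\difd y.$$
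Applied to the definition of $W$, this gives
$$W_{\nabla_{v_1},\dots,\nabla_{v_m}}(t)\;=\;\int_{tP}\big\langle[\pi_{t,y}(g)],\Ch^L_{v_1,\dots,v_m}\big\rangle\,\difd y.$$
The integrand is constant, and $tP$ has volume $t^n\Vol(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Parts (i)--(iii) are Proposition~\ref{prop:quant} and Lemma~\ref{lem:lattice}. For (iv), take any quantization that satisfies (i) and is chiral if $i=0$. Apply the formula of Definition~\ref{def:theta} to the whole section, obtaining a unitary $w\in\Aa(T\times\Omega)$. By (i), the coefficients of $w-w_\infty$ vanish on $T\times\Omega_{n-1}$. So by (F1), the restriction of $w$ to the closed invariant set $T\times(\Omega_{n-1}\cup\RM^n_j)$ lies in $w_\infty+\Aa(T\times\RM^n)$. Lemma~\ref{lem:smooth} deforms it into a smooth unitary $g$, self-adjoint if $i=0$. As restrictions commute with functional calculus,
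$$[g^{(0)}]=\Theta_i(H)|_{\RM^n_j},\qquad[\pi_\omega(g^{(1)})]=\pi_\omega(\Theta_i(H^{(1)})).$$

Let $W\in C(T)$ be the function attached to $g$ and the list \eqref{eq:list}. At $t=0$ the product \eqref{eq:product} is the pointwise product of symbols, and $\tau$ is the integral of the matrix trace over $\RM^n\times\TM^d$. Thus $W(0)$ is the numerator in \eqref{eq:main}. The list \eqref{eq:list} arises from
$$\nabla_{v_1},\dots,\nabla_{v_m},\;\nabla_{\lambda_1},\partial_1,\;\dots,\;\nabla_{\lambda_n},\partial_n$$
by nesting each pair inside the preceding one, which is an even permutation. We apply Proposition~\ref{prop:parts} for $l=n,\dots,1$ and then Proposition~\ref{prop:orbit}. For every $t>0$ this gives
$$W(t)\;=\;t^{-n}\,W_{\nabla_{v_1},\dots,\nabla_{v_m}}(t)\;=\;\Vol(P)\,\big\langle\pi_\omega(\Theta_i(H^{(1)})),\Ch^\omega_{v_1,\dots,v_m}\big\rangle.$$
By continuity $W(0)$ has the same value, which is \eqref{eq:main}.
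\end{proof}

We close with a check of the sign, which is not part of the proof.

\begin{example}\label{ex:sign}{\rm
Let $d=n=1$, $\Lambda=1$ and $m=0$. Let $\vartheta(y)$ be smooth, equal to $0$ for $y\ll0$ and to $\pi/2$ for $y\gg0$. Denote by $p(y)$ the projection onto the vector $(\sin\vartheta,\cos\vartheta)$, and put $p'=VpV^*$ with $V={\rm diag}(u,1)$. Then $p'-p\in\Ss$, so $[p']_0-[p]_0$ is a class over the cell for every $t$. At $t=1$ its defect invariant is the telescoping sum
$$\Tt_\omega(p'-p)\;=\;\sum_{z\in\omega+\ZM}\big(\sin^2\vartheta(z-1)-\sin^2\vartheta(z)\big)\;=\;-1.$$
At $t=0$ one finds $\tr(p\,\difd p\,\difd p)=0$ and $\tr(p'\difd p'\difd p')=2\pi\imath\,\difd k\wedge\difd(\sin^2\vartheta)$. Integrating with the orientation $\difd k\wedge\difd y$ and dividing by $-2\pi\imath$ again gives $-1$. Both quantities are multiplicative under tensor products. For $n$ copies of this class they therefore agree with the orientation
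$$\difd k_1\wedge\difd y_1\wedge\dots\wedge\difd k_n\wedge\difd y_n\;=\;\difd k_1\wedge\dots\wedge\difd k_n\wedge\difd y_n\wedge\dots\wedge\difd y_1,$$
which is the one in \eqref{eq:list}.}
\end{example}

\appendix

\section{Conventions for the pairings}\label{app}

A cyclic cocycle defined on a dense $*$-subalgebra that is stable under holomorphic functional calculus pairs with the K-theory of the ambient $C^*$-algebra. The pairing can be evaluated on any representative from the unitized subalgebra \cite[Sec.~III.3]{Co94}. For symbols we take the subalgebra $C_c^\infty(\RM^n\times\TM^d,M_N(\CM))$. In $\Aa(L)$ we take those $a$ for which the coefficients of $a$ and $a^*$ decay rapidly in $q$ and are supported in a finite subset of $L$ independent of $q$. A splitting $\ZM^d\simeq L\oplus\Gamma_\omega$ identifies $\Aa(L)$ with the compact operators on $\ell^2(L)\otimes\CM^N$ tensored with $C(\TM^{d-n})$, and these elements with the finite matrices over $C^\infty(\TM^{d-n})$. Both subalgebras are thus of the required kind. If $g$ is a smooth unitary in the sense of Section~\ref{sec:cell}, then $g^{(0)}-g_\infty$ belongs to the first and $\pi_{t,y}(g)-g_\infty$ to the second.

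In the normalization of \cite[Appendix A]{OPS}, the pairing with a projection $p$ for even $m$, and with a unitary $g$ for odd $m$, is
$$\frac{\Ch(p-p_\infty,p,\dots,p)}{(m/2)!\,(-2\pi\imath)^{m/2}}\qquad\text{and}\qquad\frac{\imath^{(m+1)/2}\,\Ch(g^{-1}-g_\infty^{-1},g,\dots,g^{-1},g)}{m!!\,(-2)^m\,\pi^{(m+1)/2}},$$
respectively. For $m\ge1$ the constant in the first entry can be dropped, since \eqref{eq:cocycle} with constant $a_0$ is a sum of traces of derivatives. Substituting $p=\frac12(1+g)$ produces a factor $2^{-m-1}$. One arrives at \eqref{eq:pairing} with
$$c_m=\frac{2^{-m-1}}{(m/2)!\,(-2\pi\imath)^{m/2}}\quad(m\text{ even}),\qquad c_m=\frac{\imath^{(m+1)/2}}{m!!\,(-2)^m\,\pi^{(m+1)/2}}\quad(m\text{ odd}).$$
These give $c_0=\frac12$, $c_1=\frac1{2\pi\imath}$ and, for either parity, $c_{m+2}/c_m=\frac{\imath}{4\pi(m+2)}$. This is \eqref{eq:constants}.

\begin{thebibliography}{99}

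\bibitem{Bal} G.~Bal, \emph{Topological charge conservation for continuous insulators}, arXiv:2106.08480.

\bibitem{Co80} A.~Connes, \emph{$C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris \textbf{290} (1980), 599--604.

\bibitem{Co81} A.~Connes, \emph{An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\RM$}, Adv. Math. \textbf{39} (1981), 31--55.

\bibitem{Co94} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{Dav} K.~R.~Davidson, \emph{$C^*$-Algebras by Example}, American Mathematical Society, 1996.

\bibitem{Ell} G.~A.~Elliott, \emph{On the K-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group}, in: Operator Algebras and Group Representations I, Pitman, 1984, 157--184.

\bibitem{ENN93} G.~A.~Elliott, T.~Natsume, R.~Nest, \emph{The Heisenberg group and K-theory}, K-Theory \textbf{7} (1993), 409--428.

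\bibitem{ENN96} G.~A.~Elliott, T.~Natsume, R.~Nest, \emph{The Atiyah-Singer index theorem as passage to the classical limit in quantum mechanics}, Commun. Math. Phys. \textbf{182} (1996), 505--533.

\bibitem{OPS} D.~Polo Ojito, E.~Prodan, T.~Stoiber, \emph{A space-adiabatic approach for bulk-defect correspondences in lattice models of topological insulators}, arXiv:2410.24097.

\bibitem{PS} E.~Prodan, H.~Schulz-Baldes, \emph{Bulk and Boundary Invariants for Complex Topological Insulators: From K-Theory to Physics}, Springer, 2016.

\bibitem{QB} S.~Quinn, G.~Bal, \emph{Approximations of interface topological invariants}, arXiv:2112.02686.

\bibitem{SSt} H.~Schulz-Baldes, T.~Stoiber, \emph{Harmonic Analysis in Operator Algebras and its Applications to Index Theory and Topological Solid State Systems}, Springer, 2022.

\bibitem{TK} J.~C.~Y.~Teo, C.~L.~Kane, \emph{Topological defects and gapless modes in insulators and superconductors}, Phys. Rev. B \textbf{82} (2010), 115120.

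\bibitem{Yam} M.~Yamashita, \emph{A lattice version of the Atiyah-Singer index theorem}, arXiv:2007.06239.

\bibitem{Yas} A.~Yashinski, \emph{The Gauss-Manin connection and noncommutative tori}, arXiv:1210.4531.

\end{thebibliography}

\end{document}
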